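# The price of low scores in Muller games

Claude

*Autonomous unpublished manuscript*

## Abstract

McNaughton's score counts how often a play covers a set of vertices without leaving it. The highest score that a strategy concedes on a losing set is a measure of its quality in a Muller game. The winner can always concede at most two, but the cost of doing so in memory has been left open. We determine this cost. There is a game with $k+1$ vertices that is won with $k$ memory states, but in which score two needs $(k-1)!$ states. For $3\le c\le k/\log_2 k$, score $c$ needs $2^{\Theta(k/c)}$ states in the same game. The factorial bound is nearly attained in every Muller game by a simple strategy that remembers only the order in which colours were last seen. This strategy also shows exactly which Muller conditions allow score one, and exactly which allow play to be stopped at the first score of two.

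## 1 Introduction

Muller games are a standard model for the synthesis of reactive systems. They include the parity, Rabin, Streett and GR(1) games. A winning strategy may still behave badly for a long time, going many times round a set of vertices that would be losing if the play stayed there. McNaughton's scores [McN00] count these repetitions.

Fearnley and Zimmermann [FZ12] proved that the winner can keep the score of every losing set at most two. Neider, Rabinovich and Zimmermann [NRZ12] proposed the highest conceded score as a quality measure. They computed strategies of score two through a safety game with up to $(n!)^3$ vertices, where $n$ is the size of the arena. They left open the trade-off between the quality of a strategy and its size.

This paper determines the trade-off. Let $G_k$ be the following game, for $k\ge2$. Player 0 owns one vertex $u$, from which she can move to any of the *targets* $v_1,\dots,v_k$. Player 1 owns the targets, and from each he can move to any vertex. Play starts at $u$. Player 0 wins if $u$ is visited only finitely often or every target is visited infinitely often.

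**Theorem 1.** Player 0 wins $G_k$ with $k$ memory states, but cannot keep score one. The least number $m(c)$ of states with which she can keep score $c$ satisfies
$$(k-1)!\ \le\ m(2)\ \le\ (k+1)!$$
and, for $3\le c\le k+2$,
$$(3/2)^{(k-c-1)/(2c)}\ \le\ m(c)\ \le\ (c-2)\,2^{\lceil k/(c-2)\rceil}.$$
The last upper bound holds in every GR(1) game with $k$ guarantees.

So the best possible score costs factorial memory, and conceding one more point brings the cost down to a single exponential.

The upper bound for score two comes from a general strategy, which also tells us when a better score is possible. Call three sets of colours $(A,B,M)$ a *zigzag* if
$$A\text{ and }A\cup B\text{ are winning},\qquad B\text{ and }M\text{ are losing},\qquad A\subseteq M\subseteq A\cup B .$$
The zigzag is *overlapping* if $A\cap B\ne\emptyset$.

**Theorem 2.** Fix a Muller condition over a set $C$ of colours.

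1. In every arena, Player 0 can keep score two from her winning region with $|C|!$ memory states.
2. She can keep score one from her winning region in every arena if and only if the condition has no zigzag.
3. She wins the threshold-two game from her winning region in every arena if and only if the condition has no overlapping zigzag.

Here the threshold-two game is the finite game that stops when some score first reaches two.

Section 2 gives some context and Section 3 fixes the definitions. We describe the strategy in general terms in Section 4, give its rules in Section 5 and comment on them in Section 6. Sections 7 and 8 prove the two directions of Theorem 2. Section 9 proves Theorem 1. Section 10 compares our strategies with earlier ones, and Section 11 concludes.

## 2 Context and Short Summary of Earlier Work

### 2.1 Memory for winning

Muller games are determined with finite memory [BL69]. It is enough to remember the order in which the colours last appeared [GH82, McN93]. Zielonka [Zie98] gave a recursive analysis that follows the structure of the condition. Dziembowski, Jurdziński and Walukiewicz [DJW97] used it to find the exact worst-case memory for each condition. This is factorial for some conditions and much smaller for others. For example, a GR(1) game with $k$ guarantees is won with $k$ states [PPS06].

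### 2.2 Scores and finite-time games

McNaughton introduced scores so that a referee could stop an infinite game and name the winner. His thresholds were factorial in the size of the set being scored.

Fearnley and Zimmermann lowered the threshold to three, by proving the bound of two quoted above. They gave a three-vertex game in which score two cannot be avoided. A small game in which the loser is even the *first* to reach score two is also known; see [FZ12, Zim12]. The arenas of Section 8 are generalisations of these two examples.

### 2.3 Trade-offs for other conditions

Memory can be traded against quality in parity games with costs [WZ17] and in games with counters [FHKS15]. In those games quality is measured by waiting times or counter values.

### 2.4 What is new here?

The lower bounds of Theorem 1 are new, as is its upper bound for GR(1) games. In Theorem 2, the existence of a strategy of score two is due to Fearnley and Zimmermann. We add the memory bound, which is independent of the arena and nearly optimal, and the two characterisations.

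We use two known tools and prove both for completeness. Lemma 3 is a form of Zielonka's decomposition. Lemma 9 is a counting lemma of Kaibel and Weltge [KW15]. We apply it in the manner of the usual reductions from set disjointness to streaming with several passes [AMS99].

## 3 Games, Scores and Memory

An *arena* is a finite directed graph $(V,E)$ in which every vertex has a successor, with a partition $V=V_0\cup V_1$ and a colouring $\chi:V\to C$. Player $i$ chooses the next vertex at the vertices of $V_i$.

A *Muller condition* divides the nonempty subsets of $C$ into *winning* and *losing* sets. A nonempty set $X$ of vertices is winning or losing according to $\chi(X)$. Player 0 wins a play if the set of vertices visited infinitely often is winning, and Player 1 wins otherwise. From each vertex one of the players has a winning strategy. We write $W$ for the winning region of Player 0.

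A *subarena* is a set $U\subseteq V$ in which every vertex has a successor. It is *won* if Player 0 wins the game restricted to $U$ from every vertex of $U$. The set $W$ is a won subarena, and Player 1 has no move out of it.

Write $\mathrm{Occ}(x)$ for the set of vertices occurring in a word $x$. The *score* of a nonempty set $X$ after a finite play is the largest $n$ such that the play ends with $x_1\cdots x_n$, where $\mathrm{Occ}(x_i)=X$ for all $i$.

A factor $x_1x_2$ with $\mathrm{Occ}(x_1)=\mathrm{Occ}(x_2)=X$ is an *$X$-square*. It is winning or losing according to $X$. A set that has a square is strongly connected, since every vertex of $x_1$ comes before every vertex of $x_2$.

A strategy of Player 0 *keeps score $c$* from a vertex if no losing set ever has a score above $c$ in a play from that vertex that follows the strategy. Such a strategy is winning, because the score of the set visited infinitely often is unbounded.

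The *threshold-two game* stops as soon as a square appears. This always happens, and the first square determines a unique set $X$ [McN00, FZ12]. Player 0 wins if $X$ is winning.

A strategy has *$m$ memory states* if it is computed by a deterministic automaton with $m$ states that reads the vertices of the play. The move at a vertex depends only on that vertex and on the state reached after reading it. The automaton may depend on the arena.

A winning strategy with $m$ states keeps score $2m$. To see this, suppose a losing set $X$ is covered by $x_1,\dots,x_{2m+1}$. Fix $v\in X$ and one visit to $v$ in each of $x_1,x_3,\dots,x_{2m+1}$. Two of these visits have the same memory state. Player 1 can then repeat the stretch between them forever, and that stretch covers exactly $X$.

A *GR(1) condition* is given by *assumptions* $P_1,\dots,P_l\subseteq C$ and *guarantees* $Q_1,\dots,Q_k\subseteq C$. A set is winning if it is disjoint from some assumption or meets every guarantee. In $G_k$ each vertex has its own colour, the only assumption is $\{u\}$, and the guarantees are the sets $\{v_j\}$.

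## 4 General Idea of the Strategy

Player 0 guesses a losing set $B$ of colours in which Player 1 is trying to stay. She then drives the play down a sequence of layers towards a colour outside $B$. Player 1 may hold the play in some of these layers, but only in layers whose colours lie in a winning set. There she plays recursively.

The layers are provided by the following lemma.

**Lemma 3** (after [Zie98]). Let $U$ be a won subarena and let $B\subseteq C$. Then $U$ can be partitioned into $T=\{v\in U\mid \chi(v)\notin B\}$ and *layers* $U_1,\dots,U_l$. Writing $L_i=T\cup U_1\cup\dots\cup U_{i-1}$, each layer is of one of two kinds.

- A *transient* layer is a single vertex $v$. If $v\in V_0$ then it has a successor in $L_i$. If $v\in V_1$ then all its successors in $U$ are in $L_i$.
- A *recurrent* layer is a won subarena $U_i$, given together with a winning set $A_i$ such that $\chi(U_i)\subseteq A_i\subseteq B$. All successors in $U$ of vertices in $U_i\cap V_1$ are in $L_i\cup U_i$.

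*Proof.* Suppose that $L_i$ has been built and that $Z=U\setminus L_i$ is not empty. If some vertex of $Z$ can be a transient layer, add it.

Otherwise, each vertex of Player 1 in $Z$ has a successor in $Z$, and Player 0 has no move from $Z$ to $U\setminus Z$. So $Z$ is a won subarena, and $\chi(Z)\subseteq B$. If $B$ is winning, take $U_i=Z$ and $A_i=B$. Assume from now on that $B$ is losing.

For each winning $A\subseteq B$, remove from $Z$ all vertices from which Player 1, playing within $Z$, can force a visit to a colour outside $A$. What remains is a subarena $Z_A$, possibly empty, that Player 1 cannot leave within $Z$. If Player 0 has a nonempty winning region in some $Z_A$, take that region as $U_i$, with $A_i=A$.

Suppose instead that all these regions are empty. Then Player 1 wins on $Z$ by going cyclically through the winning sets $A\subseteq B$. While the current set is $A$ and the play is in $Z_A$, he follows a winning strategy for $Z_A$. When the play is outside $Z_A$, he forces a colour outside $A$ and passes to the next set.

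If he eventually stays with one set, he wins within $Z_A$. Otherwise the colours seen infinitely often lie in no winning subset of $B$, so they form a losing set. The same is true if $B$ has no winning subset. This contradicts the fact that $Z$ is won. ∎

It remains to choose $B$. The memory of our strategy is a linear order $\pi$ on $C$. On reading a vertex, its colour is moved to the front. Write $\pi_t$ for the order after reading the vertex $v_t$ at time $t$. For any $a\le t$, the colours seen from time $a$ to time $t$ form an initial segment of $\pi_t$.

Compare two sets of colours *lexicographically*: the greater is the one containing the $\pi$-first colour on which they differ. For $D\subseteq C$, let $\mathcal L(D)$ consist of the losing subsets of $D$ and the empty set. Let $\mathrm{best}(D,\pi)$ be the greatest member of $\mathcal L(D)$.

**Lemma 4.** Let $B=\mathrm{best}(D,\pi)$.

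1. Every set $B'$ with $B\subsetneq B'\subseteq D$ is winning.
2. If $S$ is an initial segment of $\pi$ and $S\cap D$ is contained in a member of $\mathcal L(D)$, then $S\cap D\subseteq B$.
3. Moving a colour $z$ to the front does not change $\mathrm{best}(D,\pi)$ if $z\in B$ or $z\notin D$.

*Proof.* For (1), a proper superset is lexicographically greater.

For (2), let $S\cap D\subseteq B'\in\mathcal L(D)$, and suppose $B$ omits a colour of $S\cap D$. Then the first colour on which $B$ and $B'$ differ lies in $S\cap D$. It therefore belongs to $B'$, so $B'$ is greater than $B$, which is impossible.

For (3), take any other $B'\in\mathcal L(D)$. If $z\in B\setminus B'$, then $B$ is greater in the new order. Otherwise the two sets agree on $z$, and their comparison is unchanged. ∎

## 5 Rules

A *node* is a pair $(U,D)$ in which $U$ is a won subarena and $\chi(U)\subseteq D\subseteq C$. The *root* is $(W,C)$. For every node $(U,D)$ and every $B\in\mathcal L(D)$, fix a partition of $U$ as in Lemma 3.

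Given a vertex $v\in W$ and the current order $\pi$, start at the root. At a node $(U,D)$, put $B=\mathrm{best}(D,\pi)$ and find $v$ in the corresponding partition.

**[DESCEND]** If $v$ is in a recurrent layer $U_i$, continue at the node $(U_i,A_i)$.

**[APPROACH]** If $v$ is the transient layer $U_i$, stop. If $v\in V_0$, move to a successor in $L_i$.

**[FREE]** If $v\in T$, stop. If $v\in V_0$, move to any successor in $U$.

The procedure stops, because $A_i$ is a proper subset of $D$ at each use of DESCEND. We call the sequence of nodes that it visits the *descent* of $(v,\pi)$. We call the resulting strategy the *recency strategy*. It has $|C|!$ memory states, and plays that follow it from $W$ remain in $W$.

The following property is immediate from Lemma 3 and the rules.

> **(Monotonicity)** Suppose the descent at time $t$ passes through $(U,D)$ and finds $v_t$ in the layer $U_i$. If $v_{t+1}\in U$, then $v_{t+1}\in L_i\cup U_i$. If in addition $U_i$ is transient, then $v_{t+1}\in L_i$.

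This holds whichever player moves.

## 6 Comments and Motivation

In $G_k$, the best set at the root consists of all vertices except the target visited least recently. So the strategy always moves to that target. Section 9 shows that any strategy of score two is essentially forced to do the same.

The order $\pi$ is shared by all nodes and is never reset. When the play enters a recurrent layer, the choice made there already takes account of the whole history. Once a losing set has been covered, the choices relevant to that set stay fixed for as long as the play remains in it.

From then on the play can only go down through the layers. It may cover the set a second time on the way down, but it cannot cover it a third time. A second covering is possible only if the strategy changed one of its choices during the first. Such a change reveals a zigzag.

## 7 Proof of Correctness

One lemma describes every losing square that the strategy allows.

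**Lemma 5.** Suppose a play from $W$ follows the recency strategy and contains a losing $X$-square $x_1x_2$. Then there are a set $Y$ with $\emptyset\ne Y\subsetneq X$, factorisations $x_1=rp$ and $x_2=qq'$ into nonempty words, and a zigzag $(A,B,M)$ such that

1. $\mathrm{Occ}(p)\subseteq Y=\mathrm{Occ}(q)$, and no vertex of $q'$ is in $Y$;
2. $\chi(Y)\subseteq A$, and every colour of $A$ that is seen in $r$ belongs to $B$.

*Proof.* Let $x_1$ occupy times $a,\dots,b$ and let $x_2$ occupy times $b+1,\dots,e$. Put $K=\chi(X)$. Let
$$(U^0,D^0),\dots,(U^h,D^h)$$
be the descent of $(v_b,\pi_b)$, and put $B^j=\mathrm{best}(D^j,\pi_b)$.

Each set $K\cap D^j$ contains $\chi(v_b)$, so it is either winning or losing. Let $n$ be the least $j$ for which it is winning, or $h+1$ if there is no such $j$. Since $K\cap D^0=K$ is losing, $n\ge1$.

Take $j<n$. The set $K$ is an initial segment of $\pi_b$ and $K\cap D^j$ is losing. By Lemma 4(2),
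$$K\cap D^j\subseteq B^j. \tag{1}$$
By Lemma 4(3), it follows that $\mathrm{best}(D^j,\pi_t)=B^j$ for $b\le t\le e$. So we may let $s$ be the least time in $[a,b]$ such that
$$\mathrm{best}(D^j,\pi_t)=B^j\quad\text{for all } j<n\text{ and all } s\le t\le e .$$

**Claim.** For each $j\le n$ we have $j\le h$, and the times in $[s,e]$ at which the play is in $U^j$ form an initial interval $I_j$ of $[s,e]$ that contains $[s,b]$.

For $j=0$ this holds because the play stays in $W$. Assume it for some $j<n$.

At each time $t\in I_j$, the descent passes through $(U^j,D^j)$ and chooses $B^j$ there. This is because $v_t\in U^j\subseteq\dots\subseteq U^0$ and the choices at the earlier nodes are $B^0,\dots,B^{j-1}$. By (1), the vertex $v_t$ is not in the set $T$ of this partition, so it lies in a layer. By Monotonicity the layer number never increases along $I_j$, and it decreases after a transient vertex.

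Let $w$ be a vertex visited during $[s,b]$. It is visited again in $x_2$, and that time belongs to $I_j$ because $w\in U^j$. So the layer number of $w$ is both at least and at most that of $v_b$. Hence all of $v_s,\dots,v_b$ lie in the same layer.

Since $v_b$ is visited again, that layer is recurrent. Therefore $j<h$ and the layer is $U^{j+1}$. Once the play leaves it for a lower layer, or leaves $U^j$, it does not return by time $e$. This proves the claim.

In particular $n\le h$. Put
$$A=K\cap D^n,\qquad Y=X\cap U^n .$$
Then $A$ is winning and $\chi(Y)\subseteq A$. Since $K$ is losing, $A\neq K$, and so $Y\ne X$.

Let $p=v_s\cdots v_b$ and let $r$ be the rest of $x_1$. Let $q$ be the part of $x_2$ that lies in $I_n$ and let $q'$ be the rest of $x_2$. The claim gives assertion 1. Both $r$ and $q'$ are nonempty because $Y\neq X$.

As $s>a$, the choice of $s$ gives some $j<n$ for which
$$B:=\mathrm{best}(D^j,\pi_{s-1})\ne B^j .$$
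By Lemma 4(3), the colour $\chi(v_s)$ is not in $B$. It is in $A$, since $v_s\in Y$.

Put $M=K\cap D^j$, which is losing. Let $R$ be the set of colours of $D^j$ seen in $r$. The colours seen in $r$ form an initial segment of $\pi_{s-1}$, and $R\subseteq M$. So $R\subseteq B$ by Lemma 4(2). Since $A\subseteq D^n\subseteq D^j$, assertion 2 follows.

Every colour of $M$ is seen in $r$ or in $p$. Hence
$$A\subseteq M\subseteq R\cup A\subseteq A\cup B .$$
Since $M\ne A$, the set $B$ is nonempty, and so it is losing. Finally $B\subsetneq A\cup B\subseteq D^j$, so $A\cup B$ is winning by Lemma 4(1). Thus $(A,B,M)$ is a zigzag. ∎

We can now prove the positive parts of Theorem 2. In each case the play starts in $W$ and follows the recency strategy.

**Score two.** Suppose that $x_1x_2x_3$ covers a losing set $X$ three times. Apply Lemma 5 to the square with halves $x_1$ and $x_2x_3$. It says that, within $x_2x_3$, every visit to $Y$ comes before every visit to $X\setminus Y$. But $x_2$ visits $X\setminus Y$ and $x_3$ visits $Y$. This is a contradiction.

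**Score one.** If the condition has no zigzag, Lemma 5 shows that no losing square occurs.

**Threshold two.** Suppose the condition has no overlapping zigzag, and consider a losing square. In Lemma 5 we then have $A\cap B=\emptyset$. By assertion 2, no vertex of $r$ is in $Y$. As $x_1$ covers $X$, it follows that $\mathrm{Occ}(p)=Y$. So $pq$ is a square, and it ends strictly before the losing square does. The first square of the play is therefore winning.

## 8 Proof of Optimality

We now show that every zigzag can be used against Player 0.

Let $(A,B,M)$ be a zigzag and put $R=M\cap B$. Then $R$ is nonempty and $A\cup R=M$. Take three disjoint simple paths $\alpha$, $\rho$ and $\beta$ whose sets of colours are $A$, $R$ and $B$ respectively.

An arrow between two paths denotes an edge from the last vertex of the first to the first vertex of the second. Player 0 owns the last vertex of $\rho$, and Player 1 owns all other vertices.

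**Lemma 6.** If the condition has a zigzag, then in some arena Player 0 wins from a vertex from which she cannot keep score one.

*Proof.* Use the edges
$$\rho\to\alpha,\quad \rho\to\beta,\quad \alpha\to\alpha,\quad \alpha\to\rho,\quad \beta\to\rho,$$
and start at the beginning of $\rho$.

Player 0 wins by choosing $\alpha$ and $\beta$ alternately. If $\rho$ is traversed infinitely often, the colours seen infinitely often are $A\cup B$. Otherwise they are $A$.

If she ever chooses $\alpha$, Player 1 can produce the square $(\rho\alpha)(\alpha\rho)$, with colours $M$. If she never does, the square $(\rho\beta)(\rho\beta)$ appears, with colours $B$. Both are losing. ∎

**Lemma 7.** If the condition has an overlapping zigzag, then in some arena there is a vertex from which Player 0 wins the Muller game but loses the threshold-two game.

*Proof.* Add a vertex $w$ of Player 1 whose colour is in $A\cap B$. Use the edges
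$$w\to\rho,\quad w\to\alpha,\quad \rho\to\alpha,\quad \rho\to\beta,\quad \alpha\to w,\quad \alpha\to\rho,\quad \beta\to w,$$
and start at $w$.

The strongly connected sets that contain a cycle are the vertex sets of the following words.

| Word | Colours | Status |
|---|---|---|
| $w\alpha$ | $A$ | winning |
| $\rho\alpha$ or $w\rho\alpha$ | $M$ | losing |
| $w\rho\beta$ | $B$ | losing |
| $w\rho\alpha\beta$ | $A\cup B$ | winning |

Player 0 again wins the Muller game by alternating between $\alpha$ and $\beta$.

In the threshold-two game, Player 1 moves from $w$ to $\rho$ until Player 0 chooses $\alpha$. He then continues with $w\alpha\rho$. If the game were not stopped, the play would begin with one of
$$(w\rho\beta)(w\rho\beta),\qquad (w\rho\alpha)(w\alpha\rho),\qquad w\rho\beta\,(w\rho\alpha)(w\alpha\rho).$$
Each of these ends with a losing square.

None contains a winning square. A square on the vertices of $w\alpha$ needs two visits to $w$ with no visit to $\rho$ between them. A square on all vertices needs two traversals of both $\alpha$ and $\beta$. So the first square is losing. ∎

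This completes the proof of Theorem 2.

By determinacy, the threshold-two game has the same winner as the Muller game in every arena exactly when there is no overlapping zigzag *for either player*. Three consequences are worth noting.

- There is no zigzag if the losing sets are closed under union, because $M\cup B=A\cup B$. There is also none if the winning sets are closed under supersets. So threshold two is correct for parity, generalised Büchi and generalised co-Büchi conditions.
- An overlapping zigzag needs four colours, one from each of $A\cap B$, $A\setminus B$, $M\setminus A$ and $B\setminus M$. So threshold two is correct for every condition with at most three colours, and in every arena with at most three vertices.
- For $k\ge3$, the GR(1) condition of $G_k$ has an overlapping zigzag. Take $A=\{v_1,v_3\}$, $B=V\setminus\{v_1\}$ and $M=\{u,v_1,v_3\}$.

## 9 Memory against Score

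We turn to Theorem 1. Player 0 wins $G_k$ with $k$ states by choosing the targets in cyclic order. She cannot keep score one: if her first choice is $v_j$, Player 1 produces the losing square $(uv_j)(v_ju)$. Theorem 2 gives $m(2)\le(k+1)!$. Three bounds remain.

### 9.1 Score two needs factorial memory

**Lemma 8.** Every strategy that keeps score two in $G_k$ has at least $(k-1)!$ memory states.

*Proof.* Let $\tau$ be a permutation of $\{1,\dots,k\}$. After the first move of Player 0, let Player 1 visit $v_{\tau(1)},\dots,v_{\tau(k)}$ and return to $u$. Let $s_\tau$ be the memory state at that point.

From then on, let Player 1 return to $u$ immediately after each choice of Player 0. Her subsequent choices $v_{p_1},v_{p_2},\dots$ are determined by $s_\tau$.

We claim that, for $i\ge2$, the choice $v_{p_i}$ is the target visited least recently. Let $v_j$ be that target at the visit to $u$ where this choice is made, and put $X=V\setminus\{v_j\}$. Let $x_1$ be the part of the play strictly between the last visit to $v_j$ and the current visit to $u$.

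The word $x_1$ contains every other target. It also contains the previous visit to $u$, since $v_{p_{i-1}}$ is the only target seen after that visit and $j\ne p_{i-1}$. So $\mathrm{Occ}(x_1)=X$.

Suppose $p_i\ne j$, and let $y$ list all the targets except $v_j$. Player 1 can deviate so that the play continues as
$$x_1\ (u\,v_{p_i}\,y)\ (y\,u).$$
This gives score three to the losing set $X$, which is impossible. The claim follows.

Consequently $p_2,\dots,p_k$ is the list $\tau(1),\dots,\tau(k)$ with $p_1$ deleted. So $s_\tau$ determines $\tau$ apart from the position of one element. At most $k$ permutations can share a state, and there are at least $k!/k$ states. ∎

### 9.2 Larger scores need exponential memory

**Lemma 9** ([KW15]). Let $\mathcal R$ be a set of pairs $(P,Q)$ of disjoint subsets of an $n$-element set. Suppose that $|P\cap Q'|\ne1$ whenever $(P,Q)$ and $(P',Q')$ are in $\mathcal R$. Then $|\mathcal R|\le2^n$.

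*Proof.* We use induction on $n$, the case $n=0$ being trivial. Fix an element $e$. Let $\mathcal R_1$ consist of the pairs in $\mathcal R$ for which $e\notin Q$ and either $e\in P$ or $(P\cup\{e\},Q)\notin\mathcal R$. Define $\mathcal R_2$ symmetrically.

A pair in neither set would have both $(P\cup\{e\},Q)$ and $(P,Q\cup\{e\})$ in $\mathcal R$, contrary to the hypothesis. So $\mathcal R=\mathcal R_1\cup\mathcal R_2$. Deleting $e$ is injective on each $\mathcal R_i$, and its image again satisfies the hypothesis. Hence each $\mathcal R_i$ has at most $2^{n-1}$ members. ∎

**Lemma 10.** If a strategy with $m$ states keeps score $c\ge1$ in $G_k$, then $m^{2c}\ge(3/2)^{k-c-1}$.

*Proof.* For $P\subseteq\{1,\dots,k\}$, let $y_P$ list the targets $v_j$ with $j\notin P$, in increasing order. Given a pair $(P,Q)$, let Player 1 play so that round $i$ has the form
$$u\ v_{p_i}\ y_P\ y_Q ,$$
where $v_{p_i}$ is the choice of Player 0.

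Let $s_i$ be the memory state after reading the $u$ of round $i$. Let $s_i'$ be the state after reading $u\,v_{p_i}y_P$ in that round. The state $s_1$ is fixed. Call
$$(s_1',s_2,s_2',\dots,s_c',s_{c+1})$$
the *transcript* of $(P,Q)$. There are at most $m^{2c}$ transcripts.

The state $s_i'$ depends only on $s_i$ and $P$, and the state $s_{i+1}$ depends only on $s_i'$ and $Q$. So the pairs with a given transcript form a product $\mathcal P\times\mathcal Q$. The transcript also determines the set $I=\{p_1,\dots,p_{c+1}\}$.

Suppose a pair in this product has $P\cap Q=\{j\}$. If $j\notin I$, each of the first $c+1$ rounds covers exactly the losing set $V\setminus\{v_j\}$, and its score reaches $c+1$. So $j\in I$.

We now count the disjoint pairs in $\mathcal P\times\mathcal Q$. There are $3^{|I|}$ possibilities for $(P\cap I,Q\cap I)$. Fix one of them, and take any two pairs $(P,Q)$ and $(P',Q')$ in the product that have it. Then $(P,Q')$ is also in the product, and $P\cap Q'$ is disjoint from $I$. By the previous paragraph, $|P\cap Q'|\ne1$.

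Lemma 9 therefore applies on the complement of $I$. The product contains at most
$$3^{|I|}\,2^{k-|I|}\ \le\ 2^k\,(3/2)^{c+1}$$
disjoint pairs. There are $3^k$ disjoint pairs in all, so $3^k\le m^{2c}\,2^k(3/2)^{c+1}$. ∎

### 9.3 A matching strategy for GR(1) games

**Lemma 11.** Let $1\le b\le k$. In every GR(1) game with $k$ guarantees, Player 0 can keep score $b+2$ from $W$ with at most $b\,2^{\lceil k/b\rceil}$ memory states.

*Proof.* For each guarantee $Q_j$, apply Lemma 3 to $W$ and $B=C\setminus Q_j$. Let $\sigma_j$ be a positional strategy that stays in $W$, moves from a transient layer $U_i$ into $L_i$, and stays in the current layer when that layer is recurrent.

We first observe:

> (∗) A factor that follows $\sigma_j$ and sees no colour of $Q_j$ is not a losing square.

Along such a factor the layer number never increases. If the factor is an $X$-square, then every vertex occurs in both halves, so $X$ lies in a single recurrent layer. Thus $\chi(X)\subseteq A_i$ for a winning set $A_i$ that is disjoint from $Q_j$. Such a set must be disjoint from some assumption. Then so is $\chi(X)$, and $X$ is winning.

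Now divide $\{1,\dots,k\}$ into $b$ nonempty groups of size at most $\lceil k/b\rceil$. A memory state consists of a current group and a nonempty set of *pending* indices in that group. Initially the first group is current and all of it is pending.

On reading a vertex $v$, remove every pending $j$ with $\chi(v)\in Q_j$. If no index remains, advance cyclically to the next group and make all of it pending. Player 0 plays $\sigma_j$ for the least pending $j$.

Suppose that $x_1\cdots x_{b+3}$ covers a losing set $X$ exactly $b+3$ times. Let
$$J=\{j\mid \chi(X)\cap Q_j=\emptyset\}.$$
This set is nonempty, since $X$ is losing.

Once an index of $J$ is pending, it stays pending for the rest of the factor, and the group no longer changes. If no index of $J$ is pending at the start of $x_i$, then the group advances during $x_i$. Within $b$ advances we enter a group that meets $J$. So some index of $J$ is pending by the end of $x_b$.

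During $x_{b+1}$ all pending indices outside $J$ are removed. After that the memory state is constant. Hence $x_{b+2}x_{b+3}$ follows a single strategy $\sigma_j$ with $j\in J$, contradicting (∗). ∎

Taking $b=c-2$ completes the proof of Theorem 1. For $3\le c\le k/\log_2k$, its two bounds give
$$\log m(c)=\Theta(k/c).$$

## 10 Comparisons with Earlier Strategies

**Zielonka's strategy.** Fearnley and Zimmermann showed that this strategy can concede a score linear in the size of the arena. Their example also has a positional winning strategy with low scores, so there the high score is a defect of one particular construction.

In $G_k$ the defect belongs to every small strategy. By Lemma 10, any strategy with polynomially many states concedes $\Omega(k/\log k)$. By Lemma 11 with $b=\lceil k/\log_2k\rceil$, polynomially many states are enough to keep score $O(k/\log k)$.

**The safety construction.** The strategies extracted from the safety game of [NRZ12] keep score two. Their memory is an antichain of score profiles, and is designed to be small when the arena or the condition is simple.

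Both are simple in $G_k$. Yet Lemma 8 shows that every strategy extracted in this way has at least $(k-1)!$ states, while $k$ states suffice to win. No choice of strategy in the safety game avoids this.

Conversely, giving each vertex its own colour in Theorem 2 yields a strategy of score two with $n!$ states in every $n$-vertex Muller game. The worst-case memory for score two therefore lies between $(n-2)!$ and $n!$.

## 11 Conclusion

We have determined the price of low scores. Score two may need almost the full order of last visits, even in a game that is won with a single counter, and that order always suffices. For GR(1) games with $k$ guarantees, the worst-case memory falls to $2^{\Theta(k/c)}$ for $3\le c\le k/\log_2k$. The zigzags of a condition decide whether score one is always achievable and whether a referee may stop at score two.

For $c\ge3$, our matching upper bound is specific to GR(1) conditions. It would be interesting to compute the memory needed for score $c$ directly from an arbitrary Muller condition, as [DJW97] does for the memory needed to win.
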